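\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{result}{Main Result}

\newcommand{\rs}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Random Newton's methods with two step sizes\\ and global convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
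We study the relaxed Newton's method $z\mapsto z-h\,p(z)/p'(z)$ whose step size $h$ is drawn at random from a finite set.
We show that a fair coin and two fixed step sizes find a root of every complex polynomial, almost surely, from all but countably many initial points.
The earlier theorem of this kind, due to Sumi, needs a continuum of step sizes.
Under a non-resonance condition, we determine all finitely supported laws which solve every polynomial.
We also obtain deterministic sequences in two step sizes which are generally convergent, although by McMullen's theorem no periodic sequence is.
\end{abstract}

\section{Introduction}

\subsection{Background}
Newton's method for a complex polynomial can fail on an open set of polynomials and initial points.
For instance, the Newton map of $z^3-2z+2$ has the superattracting cycle $\{0,1\}$.
Smale \cite{Sm85} asked whether some other iteration, rational in $z$ and in the coefficients, is \emph{generally convergent}, that is, converges to a root for an open dense set of polynomials and initial points.
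McMullen \cite{McM87} proved that no such iteration exists in any degree $d\ge4$.
The obstruction disappears if one allows complex conjugation \cite{SS86}, or if one runs Newton's method from many well chosen points \cite{HSS01}.

Randomness offers another way around it.
Forn\ae ss and Sibony \cite{FS91} and Sumi \cite{Su11,Su13} showed that noise tends to stabilize holomorphic dynamics.
In \cite{Su21}, Sumi applied this principle to the maps $z\mapsto z-h\,p(z)/p'(z)$.
He proved that if $h$ is chosen independently at each step, uniformly in a disk $|h-1|\le r$ with $1/2<r<1$, then the orbit converges to a root almost surely, for every polynomial $p$ and all but finitely many initial points.

This theorem uses a continuum of step sizes, whereas a digital random source produces finitely many values.
Is there a \emph{finite} set of step sizes which works for every polynomial, and how small can it be?
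To our knowledge, this has remained open.
In this paper, we show that two step sizes suffice.
We also show that no finite subset of Sumi's disk works, so the answer cannot be reached by discretizing his law.

Our starting point is the argument by which Sumi and Watanabe \cite[Section~3]{SW22}, following \cite{Su13}, prove their generic dichotomy.
One classifies the minimal sets, and one removes the unwanted invariant sets by showing that they acquire interior points on the Julia set, which forces them to fill the sphere.
Almost sure convergence then follows from compactness, as in \cite{Su11}.
In \cite{SW22}, the interior points come from the interior of the support of the noise, and a finite support has none.
We replace it by two mechanisms.
If the step sizes surround $0$, then each point is a convex combination of its images, and this excludes all bounded traps.
Moreover, $\infty$ is then attracting for one map and repelling for another, and long compositions of the two converge to flows which supply the missing interior points.
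The extraction of flows from non-commuting germs is an idea from the theory of holomorphic pseudogroups, see Nakai \cite{Na94} and Loray and Rebelo \cite{LR03}.
Here we have to carry it out without inverse maps.

\subsection{Definitions}

\begin{definition}
A \emph{step law} is a probability measure $\tau$ whose support $H$ is a finite subset of $\CC\setminus\{0,2,3,4,\dots\}$.
For a non-constant polynomial $p$ and $h\in H$, we define the rational maps
\[
u=p/p',\qquad N_h(z)=z-h\,u(z).
\]
Let $h_1,h_2,\dots$ be independent with law $\tau$.
The \emph{random orbit} of $z_0\in\rs$ is given by $z_n=N_{h_n}(z_{n-1})$.
\end{definition}

We exclude the integers $d\ge2$ from $H$ so that $N_h$ fixes $\infty$ whenever $\deg p\geq 2$.

\begin{definition}
Let $G$ be the semigroup generated by the maps $N_h$, $h\in H$.
The \emph{exceptional set} is the countable set of all $z\in\CC$ such that $g(z)=\infty$ for some $g\in G$.
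We say that $\tau$ \emph{solves} $p$ if the random orbit of every non-exceptional $z_0\in\CC$ converges to a root of $p$ almost surely.
\end{definition}

\begin{definition}
Let $\tau$ be a step law. For each integer $k\ge1$, set
\[
\chi_k=\sum_{h\in H}\tau(\{h\})\log\Bigl|1-\frac hk\Bigr|\in[-\infty,\infty).
\]
\begin{enumerate}
\item We say that $\tau$ is \emph{contracting} if $\chi_k<0$ for every $k\ge1$.
\item We say that $\tau$ is \emph{balanced} if $0$ lies in the convex hull of $H$.
\item We say that $\tau$ is \emph{twisted at} $d\ge2$ if $\arg(1-h/d)\notin\pi\mathbb{Q}$ for some $h\in H$, and that $\tau$ is \emph{twisted} if it is twisted at every $d\ge 2$.
\end{enumerate}
\end{definition}

The last condition is mild: it holds as soon as one step size lies outside a certain countable union of lines.
It fails for real step sizes, for which we need one more notion.
We call $p$ \emph{symmetric} if the reflection in some straight line preserves its roots with their multiplicities.
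In each degree $d\ge3$, the symmetric polynomials form a set of measure zero, since their roots depend on $d+2<2d$ real parameters.

\subsection{Main Results}

\begin{result}[Theorem \ref{th:conv}]\label{mr:conv}
Let $\tau$ be a balanced and contracting step law, and let $p$ have degree $d\ge2$.
Then $\tau$ solves $p$ in each of the following cases.
\begin{enumerate}
\item[(a)] $\tau$ is twisted at $d$.
\item[(b)] $H\subset\RR$ and $p$ is not symmetric.
\end{enumerate}
The convergence is at least exponential. It is doubly exponential if $1\in H$ and the limit is a simple root.
\end{result}

\begin{cor}[See Corollary \ref{cor:ex}]
Let $h_0=1+i/2$.
\begin{enumerate}
\item The uniform law on $\{h_0,-h_0/2\}$ solves every non-constant polynomial.
\item So does the uniform law on $\{1,h_0,-h_0/2\}$.
\item The uniform law on $\{1,-1/2\}$ solves every non-symmetric polynomial.
\end{enumerate}
\end{cor}

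In (iii), one tosses a coin and takes either a Newton step or half a Newton step backwards.
Some restriction on $p$ is needed there, since real step sizes preserve the real line for $p(z)=z^2+1$.

The backward steps are not an artifact of the proof.

\begin{result}[Theorem \ref{th:trap}]\label{mr:trap}
Suppose that $\tau$ is not balanced.
Then, in every sufficiently large degree, there are a non-empty open set of polynomials and a non-empty open set of initial points for which no sequence of step sizes from $H$ leads to a root.
\end{result}

This applies to every single step size, so the number two is optimal.
It also applies to every finite subset of the disk $|h-1|<1$.
Together, the two results give the following classification.

\begin{result}[Theorem \ref{th:iff}]\label{mr:iff}
A twisted step law solves every non-constant polynomial if and only if it is balanced and contracting.
\end{result}

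Finally, the coin can be tossed once and for all.

\begin{result}[Theorem \ref{th:det}]\label{mr:det}
Let $\tau$ be balanced and contracting, and either twisted or supported in $\RR$.
Then almost every sequence $(h_n)$ has the following property.
In every degree $d\ge3$, the iteration $z_n=N_{h_n}(z_{n-1})$ converges to a root for an open set of pairs $(p,z_0)$ of full Lebesgue measure.
\end{result}

A periodic sequence amounts to the iteration of one map which is rational in $z$ and $p$, so by \cite{McM87} it never has this property.
Thus Smale's question has a positive answer as soon as two maps may be applied in a prescribed aperiodic order.

We do not estimate the time spent before the orbit approaches a root.
We also do not decide the case of non-real laws which are not twisted at $\deg p$.

\subsection{Structure of the paper}
In Section \ref{sec:min}, we classify the minimal sets and study the invariant sets which accumulate at $\infty$.
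This is the main part of the argument.
In Section \ref{sec:conv}, we deduce Main Results \ref{mr:conv} and \ref{mr:det}.
In Section \ref{sec:trap}, we construct traps and prove Main Results \ref{mr:trap} and \ref{mr:iff}.

\section{Classification of minimal sets of random Newton's methods}\label{sec:min}

In this section, $\tau$ is a step law and $p$ is a polynomial of degree $d$ with at least two distinct roots.

\begin{lemma}\label{lem:local}
For each $h\in H$, the map $N_h$ has degree at least two, and its fixed points are $\infty$ and the roots of $p$.
Near a root $a$ of multiplicity $k$ and near $\infty$, respectively, we have
\[
N_h(z)-a=\Bigl(1-\frac hk\Bigr)(z-a)+O((z-a)^2),\qquad N_h(z)=\Bigl(1-\frac hd\Bigr)z+O(1).
\]
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_n$ be the distinct roots and $k_1,\dots,k_n$ their multiplicities.
Then $1/u=\sum_j k_j/(z-a_j)$.
This gives the two expansions, and shows that $u$ has degree $n$ and vanishes exactly at the roots.
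Since $h\neq0,d$, the maps $N_h$ and $u$ have the same poles with the same orders.
Hence $\deg N_h=n$.
\end{proof}

\begin{definition}
A set $K\subset\rs$ is \emph{invariant} if $N_h(K)\subset K$ for every $h\in H$.
A \emph{minimal set} is a non-empty closed invariant set which contains no smaller one.
\end{definition}

\begin{lemma}\label{lem:convex}
If $\tau$ is balanced, then every non-empty closed invariant set contains $\infty$ or a root of $p$.
Hence the minimal sets are $\{\infty\}$ and the singletons of the roots.
\end{lemma}

\begin{proof}
Let $K$ be such a set with $\infty\notin K$, and let $z\in K$ have maximal modulus.
Then $u(z)$ is finite, since $N_h(z)\in K$.
Choose weights $w_h\ge0$ with $\sum w_h=1$ and $\sum w_hh=0$.
Then
\[
z=\sum_{h\in H}w_hN_h(z),\qquad |N_h(z)|\le|z|.
\]
By the strict convexity of the disk, $N_h(z)=z$ whenever $w_h>0$.
Since $h\neq0$, we obtain $u(z)=0$.
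\end{proof}

It remains to exclude invariant sets which avoid the roots and stretch to $\infty$, such as the real line for $z^2+1$.

\begin{setting}\label{set}
Let $\tau$ be balanced and contracting, and assume (a) or (b) of Main Result \ref{mr:conv}.
We choose $f,g\in G$ whose multipliers $\beta,\alpha$ at $\infty$ satisfy $0<|\beta|<1<|\alpha|$ as follows.
Note that the multiplier of $N_h$ at $\infty$ is $(1-h/d)^{-1}$.

In case (a), balance gives $h_-\in H$ with $\re h_-\le0$, and $\chi_d<0$ gives $h_+\in H$ with $|1-h_+/d|<1$.
We set $f=N_{h_-}$ and $g=N_{h_+}$.
If the multipliers of both have arguments in $\pi\mathbb{Q}$, then we replace $g$ by $N_{h_*}\circ N_{h_+}^j$, where $\arg(1-h_*/d)\notin\pi\mathbb{Q}$ and $j$ is large.
Thus at least one of $\arg\alpha$, $\arg\beta$ is not in $\pi\mathbb{Q}$.

In case (b), balance gives $h_-\in H$ with $h_-<0$, and $\chi_1<0$ gives $h_+\in H\cap(0,2)$.
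We set $f=N_{h_-}$ and $g=N_{h_+}$.
Then $\alpha,\beta>0$, and every root of $p$ is an attracting fixed point of $g$.

Let $\Gamma\subset\CC^*$ be the multiplicative group generated by $\alpha$ and $\beta$.
By Koenigs' theorem \cite[\S8]{Mi06}, there are a neighborhood $U$ of $\infty$ with $f(U)\subset U$, a univalent map $\varphi\colon U\to\CC$ and a meromorphic map $\Psi\colon\CC\to\rs$ such that
\[
\varphi\circ f=\beta\varphi,\quad \varphi(z)=\frac1z+O(z^{-2}),\qquad
g(\Psi(\zeta))=\Psi(\alpha\zeta),\quad \frac1{\Psi(\zeta)}=\zeta+O(\zeta^2).
\]
We denote by $\psi$ the germ of $\varphi\circ\Psi$ at $0$.
\end{setting}

\begin{lemma}\label{lem:psi}
We have $\psi(\zeta)=\zeta+\kappa\zeta^{k+1}+O(\zeta^{k+2})$ for some $k\ge1$ and $\kappa\neq0$.
\end{lemma}

\begin{proof}
Otherwise $\psi$ is the identity.
Then $f$ and $g$ are linear in the same coordinate, so they commute near $\infty$ and hence everywhere.
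Commuting rational maps of degree at least two have the same Julia set \cite[\S4.2]{Be91}.
This is impossible, since $\infty$ is attracting for $f$ and repelling for $g$.
\end{proof}

The next lemma passes from a set which is only forward invariant to a set which is invariant under the group $\Gamma$.

\begin{lemma}\label{lem:S}
Let $K$ be a closed invariant set such that $K\cap\CC$ is unbounded.
Then there is a non-empty closed subset $S$ of $\CC^*$ with the following properties.
\begin{enumerate}
\item $cS=S$ for every $c\in\Gamma$.
\item $\Psi(S)\subset K$.
\item $\psi(\zeta)\in S$ for every sufficiently small $\zeta\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be the closure in $\CC^*$ of $\{c\varphi(z);\ c\in\Gamma,\ z\in K\cap U\cap\CC\}$.
It is non-empty and satisfies (i).

The group $\CC^*/\alpha^{\ZZ}$ is compact, so the positive powers of $\beta$ return arbitrarily close to its identity element.
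Hence $\alpha^{m_j}\beta^{n_j}\to1$ for some integers $m_j,n_j$ with $n_j\to+\infty$, and necessarily $m_j\to+\infty$.
Shifting the exponents, we can write every $c\in\Gamma$ as a limit of $\alpha^m\beta^n$ with $m,n\to+\infty$.
For $z\in K\cap U\cap\CC$, along such a sequence we have
\[
g^m\circ f^n(z)=\Psi\bigl(\alpha^m\psi^{-1}(\beta^n\varphi(z))\bigr)\longrightarrow\Psi(c\varphi(z)),
\]
because $\psi^{-1}(w)=w+O(w^2)$.
The left hand side lies in $K$. Since $K$ is closed, (ii) follows.

If $\zeta\in S$ is small, then $\Psi(\zeta)\in K\cap U\cap\CC$ by (ii).
Thus $\psi(\zeta)=\varphi(\Psi(\zeta))\in S$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $S$ be as in Lemma \ref{lem:S}.
Suppose that $c_j\in\Gamma$, $c_j\to0$ and $(c_j/|c_j|)^k\to\omega$.
Then every solution $\zeta\colon[0,T]\to\CC^*$ of
\begin{equation}\label{eq:ode}
\dot\zeta=\kappa\omega\zeta^{k+1}
\end{equation}
which starts in $S$ stays in $S$.
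\end{lemma}

\begin{proof}
Set $\psi_j(\zeta)=c_j^{-1}\psi(c_j\zeta)$ and $\epsilon_j=|c_j|^k$.
Let $D$ be a bounded open set which contains the solution curve.
For large $j$, we have $\psi_j(S\cap D)\subset S$ by (i) and (iii) of Lemma \ref{lem:S}.
Uniformly on $D$,
\[
\psi_j(\zeta)=\zeta+\epsilon_j\bigl(\kappa\omega\zeta^{k+1}+o(1)\bigr).
\]
Thus $\psi_j$ is an Euler scheme for \eqref{eq:ode} with step $\epsilon_j$.
By Gronwall's inequality, for each $t\in[0,T]$ and large $j$, the first $\lfloor t/\epsilon_j\rfloor$ iterates of $\zeta(0)$ stay in $D$, and the last of them tends to $\zeta(t)$ as $j\to\infty$.
These iterates lie in $S$, and $S$ is closed in $\CC^*$.
\end{proof}

In the real case, only one direction $\omega$ is available, and we need a closer look.
Rays and sectors below have their vertex at $0$.

\begin{lemma}\label{lem:real}
In case (b), let $S$ be as in Lemma \ref{lem:S}.
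Then $S$ contains an open sector, or there is a ray $R$ such that $\psi(\zeta)\in R$ for all small $\zeta\in R$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:flow} applies with $c_j=\alpha^{-j}$ and $\omega=1$.
Set $W(\zeta)=-1/(k\kappa\zeta^k)$.
The function $W$ is real on $2k$ rays, and it maps each of the $2k$ sectors between them bijectively onto the upper or the lower half-plane.
In the coordinate $W$, the flow \eqref{eq:ode} is $W\mapsto W+t$, and multiplication by $\alpha^{-1}$ is $W\mapsto\rho W$ with $\rho=\alpha^k>1$.

We first show that $S$ contains one of the $2k$ rays.
Take a point of $S$ with coordinate $W_0$.
If $W_0$ is real, then its forward trajectory covers $[W_0,\infty)$ or $[W_0,0)$, and the images of this interval under the powers of $\rho$ cover a ray.
If $W_0$ is not real, then the points $\rho^{-n}(W_0+t)$, $n\geq 0$, $t\ge0$, accumulate at every positive number.
Hence $S$ contains a boundary ray of the sector of that point.

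Let $R\subset S$ be one of the $2k$ rays.
By Lemma \ref{lem:psi}, the function $W\circ\psi-W$ is holomorphic at $0$ with value $1$.
Therefore
\[
y(\zeta)=\im W(\psi(\zeta)),\qquad\zeta\in R,
\]
is a real analytic function of $|\zeta|$ near $0$ which vanishes at $0$.
If $y\equiv0$, then $\psi$ maps a short initial segment of $R$ into one of the $2k$ rays.
That ray is $R$, since $\psi'(0)=1$.

Otherwise $y$ has a constant sign near $0$, say $y>0$.
Then $\psi$ maps a short initial segment of $R$ onto an arc in $S$ which lies in a single sector.
Since $y\to0$ at $0$, there are $b>0$ and a compact subarc on which $\im W$ takes every value in $[b,\rho b]$.
Applying the flow, we see that $S$ contains the points of this sector whose coordinate lies in the half-strip
\[
\{\re W\ge A,\ b\le\im W\le\rho b\}
\]
for some $A$.
Every ray in the $W$-plane with sufficiently small positive argument meets this half-strip in a segment whose images under the powers of $\rho$ cover the ray.
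Hence $S$ contains an open sector.
\end{proof}

The following proposition plays the role of the open mapping argument in \cite{SW22}.

\begin{prop}\label{prop:key}
In Setting \ref{set}, let $K$ be a closed invariant set such that $K\cap\CC$ is unbounded.
Then $K$ contains a root of $p$. In case (a), we even have $K=\rs$.
\end{prop}

\begin{proof}
Take $S$ as in Lemma \ref{lem:S}.

\medskip\noindent\emph{Case (a).}
One of the sequences $\alpha^{-j}$, $\beta^j$ tends to $0$ and rotates by an irrational angle.
Passing to subsequences, we can apply Lemma \ref{lem:flow} to every $\omega$ of modulus one.
The solution of \eqref{eq:ode} starting at $\zeta$ is $\zeta(1-k\kappa\zeta^k\omega t)^{-1/k}$.
As $\omega t$ ranges over a small disk around $0$, these points cover a neighborhood of $\zeta$.
Thus $S$ is open and closed in $\CC^*$, so $S=\CC^*$.
The image of a non-constant meromorphic function on $\CC$ is dense in $\rs$.
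Since $K\supset\Psi(S)$ is closed, we obtain $K=\rs$.

\medskip\noindent\emph{Case (b).}
Suppose that $K$ contains no root.
We exclude both alternatives of Lemma \ref{lem:real}.

Assume that $S$ contains an open sector $\Sigma$.
Since $\alpha>0$, the connected open set $\Psi(\Sigma)\subset K$ is mapped onto itself by $g$.
It omits a neighborhood of the roots, so by Montel's theorem it lies in a Fatou component $\Omega$ of $g$, and $g(\Omega)=\Omega$.
An invariant Fatou component is an attracting basin, a parabolic basin, a Siegel disk or a Herman ring \cite[\S16]{Mi06}.
The fixed points of $g$ are the roots, which are attracting, and $\infty$, which is repelling.
Hence $\Omega$ is the immediate basin of a root or a Herman ring.
In a Herman ring, every backward orbit inside the ring is relatively compact in it.
But for $\zeta\in\Sigma$, the backward orbit $\Psi(\alpha^{-n}\zeta)\in\Omega$ tends to $\infty\notin\Omega$.
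So $\Omega$ is the basin of a root, and this root belongs to $K$.
This is a contradiction.

Assume next that $\psi$ preserves the germ of a ray $R$ at $0$.
Let $\gamma$ be the image under $\Psi$ of a short initial segment of $R$.
Near $\infty$, the arc $\gamma$ coincides with $\varphi^{-1}(R)$.
Since $\alpha,\beta>0$, both $f(z)$ and $g(z)$ lie on $\gamma$ for all large $z\in\gamma$.
The three points
\[
z,\qquad f(z)=z-h_-u(z),\qquad g(z)=z-h_+u(z)
\]
are distinct and collinear, and they tend to $\infty$ with $z$.
On the other hand, $\Psi$ has a simple pole at $0$.
So, after a rotation of the plane, the end of $\gamma$ is the graph of a convergent series $\eta(x)=\sum_{j\ge0}b_jx^{-j}$ over a half-line $x>x_0$.
If $\eta$ is not constant, then $\eta''$ has no zeros for large $x$, and a line meets that part of the graph at most twice.
Therefore $\eta$ is constant.
Thus the end of $\gamma$ lies in a straight line $\ell$, and $u(z)$ is parallel to $\ell$ there.

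The maps $N_h$ are natural under affine changes of the variable, so we may assume that $\ell=\RR$.
Then $p'/p$ is real on an interval.
Hence its poles and their residues, which are the roots and their multiplicities, are preserved by complex conjugation.
This contradicts the assumption that $p$ is not symmetric.
\end{proof}

\section{Almost sure convergence}\label{sec:conv}

We begin with the polynomials left out of Section \ref{sec:min}.

\begin{lemma}\label{lem:linear}
A step law $\tau$ solves $(z-a)^k$ if and only if $\chi_k<0$.
\end{lemma}

\begin{proof}
The exceptional set is empty, and $z_n-a=(z_0-a)\prod_{j\le n}(1-h_j/k)$.
For $z_0\neq a$, the sequence $\log|z_n-a|$ is a random walk with mean step $\chi_k$.
It tends to $-\infty$ almost surely if and only if $\chi_k<0$.
\end{proof}

\begin{theorem}[Main Result \ref{mr:conv}]\label{th:conv}
Let $\tau$ be balanced and contracting, and let $p$ have degree $d\ge2$.
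Suppose that $\tau$ is twisted at $d$, or that $H\subset\RR$ and $p$ is not symmetric.
Then the following hold for every $z_0\in\CC$, almost surely.
\begin{enumerate}
\item Either $z_n=\infty$ for some $n$, or $z_n$ converges to a root of $p$. In particular, $\tau$ solves $p$.
\item If $z_n$ converges to a root $a$ of multiplicity $k$, then
$\limsup_{n}\frac1n\log|z_n-a|\le\chi_k$.
\item If moreover $k=1$ and $1\in H$, then
$\liminf_{n}\frac1n\log\log|z_n-a|^{-1}\ge\tau(\{1\})\log2$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $p$ has only one root, then (i) and (ii) follow from Lemma \ref{lem:linear} and its proof, and (iii) is vacuous.
So we assume that $p$ has at least two distinct roots.
Let $T(z)$ be the probability that the random orbit of $z$ converges to a root.
Fix $\epsilon>0$ so small that
\begin{equation}\label{eq:eps}
\sum_{h\in H}\tau(\{h\})\log\bigl(|1-h/k|+\epsilon\bigr)<0\qquad(1\le k\le d).
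\end{equation}

\medskip\noindent\emph{Step 1: near the roots.}
Let $a$ be a root of multiplicity $k$.
By Lemma \ref{lem:local}, there is $r>0$ such that
\begin{equation}\label{eq:root}
|N_h(z)-a|\le\bigl(|1-h/k|+\epsilon\bigr)|z-a|\qquad(|z-a|<r,\ h\in H).
\end{equation}
By \eqref{eq:eps} and the law of large numbers, the products $\prod_{j\le n}(|1-h_j/k|+\epsilon)$ tend to $0$ almost surely.
With probability at least $1/2$, they are all bounded by some constant $C\geq 1$.
On this event, every orbit starting in the disk $|z-a|<r/C$ converges to $a$.
Let $V$ be the union of these disks over all roots.
Then $T\ge1/2$ on $V$.

\medskip\noindent\emph{Step 2: near $\infty$.}
Let $B$ be the set of all $z\in\rs\setminus V$ such that $g(z)\notin V$ for every $g\in G$.
It is closed and invariant, and it contains no root.
By Proposition \ref{prop:key}, the set $B\cap\CC$ is bounded.
By Lemma \ref{lem:local}, there is $c\in(0,1)$ such that, for all large $R$,
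\begin{equation}\label{eq:inf}
c|z|\le|N_h(z)|\le\bigl(|1-h/d|+\epsilon\bigr)|z|\qquad(R<|z|<\infty,\ h\in H).
\end{equation}
We fix such an $R$ for which the annulus $A=\{cR\le|z|\le R\}$ is disjoint from $B$.
Each point of $A$ lies in the open set $V$ or is mapped into it by some element of $G$.
Since $A$ is compact, finitely many elements suffice.
Hence there is $q>0$ such that $T\ge q$ on $V\cup A$.

By \eqref{eq:eps} and \eqref{eq:inf}, an orbit which starts in $\{R<|z|<\infty\}$ almost surely leaves this region, and it does so at a point of $A$.

\medskip\noindent\emph{Step 3: recurrence.}
Let $O=V\cup\{z\in\rs;\ |z|>R\}$.
This is an open set which contains $\infty$ and the roots.
We apply Lemma \ref{lem:convex} to the closure of each $G$-orbit, and find that every point of $\rs$ is mapped into $O$ by some element of $G$.
Again finitely many elements suffice.
So the probability of visiting $O$ within a fixed number of steps is bounded below, uniformly in the initial point.
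By the Markov property, the random orbit visits $O$ infinitely often almost surely.

Together with Step 2, this shows that almost surely the orbit either hits $\infty$ or visits $V\cup A$ infinitely often.
In the latter case, $\limsup T(z_n)\ge q$.
Now $T(z_n)$ is the conditional probability of convergence to a root given $h_1,\dots,h_n$.
By L\'evy's zero-one law, it tends almost surely to the indicator function of this event.
This proves (i).

\medskip\noindent\emph{Step 4: rates.}
If $z_n\to a$, then for each $\epsilon>0$ the inequality \eqref{eq:root} applies at all large times.
The law of large numbers gives (ii) as $\epsilon\to0$.
For (iii), we may assume that $z_n\neq a$ for all $n$, and we set $y_n=-\log|z_n-a|$.
By Lemma \ref{lem:local}, there is a constant $C'$ such that, for large $n$, we have $y_n\ge2y_{n-1}-C'$ if $h_n=1$ and $y_n\ge y_{n-1}-C'$ otherwise.
Since $y_n\to\infty$, the ratio $y_n/y_{n-1}$ is at least $2-o(1)$ in the first case and at least $1-o(1)$ in the second.
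The first case occurs with frequency $\tau(\{1\})$, and (iii) follows.
\end{proof}

\begin{cor}\label{cor:ex}
Let $h_0=1+i/2$.
The uniform laws on $\{h_0,-h_0/2\}$ and on $\{1,h_0,-h_0/2\}$ solve every non-constant polynomial.
The uniform law on $\{1,-1/2\}$ solves every non-symmetric polynomial.
\end{cor}

\begin{proof}
The three laws are balanced.
For $x=1/k\in(0,1]$, we have $0\le(1-x)(1+x/2)<1$ and
\[
|1-h_0x|^2\,\Bigl|1+\frac{h_0x}2\Bigr|^2=1-x-\frac7{16}x^2+\frac58x^3+\frac{25}{64}x^4\le1-x+\frac{37}{64}x^2<1 .
\]
Hence they are contracting.
Let $d\ge2$ and $\mu=1-h_0/d$.
If $\arg\mu\in\pi\mathbb{Q}$, then $\mu/\overline\mu$ is a root of unity in $\mathbb{Q}(i)$, so $\arg\mu\in\frac\pi4\ZZ$.
But $|\tan\arg\mu|=1/(2d-2)\in(0,1/2]$.
Thus the first two laws are twisted.
Now apply Theorem \ref{th:conv}, and Lemma \ref{lem:linear} in degree one.
\end{proof}

\begin{theorem}[Main Result \ref{mr:det}]\label{th:det}
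Let $\tau$ be balanced and contracting, and either twisted or supported in $\RR$.
For a sequence $(h_n)\in H^{\nn}$ and $d\ge3$, let $\mathcal{G}_d$ be the set of all pairs $(p,z_0)$ such that $p$ has degree $d$, the roots of $p$ are simple, and the orbit of $z_0\in\CC$ converges to one of them.
Then, for almost every $(h_n)$, each set $\mathcal{G}_d$ is open and has full Lebesgue measure.
\end{theorem}

\begin{proof}
Almost every polynomial of degree $d$ has simple roots and is not symmetric.
By Theorem \ref{th:conv} and Fubini's theorem, $\mathcal{G}_d$ has full measure for almost every sequence.

We show that $\mathcal{G}_d$ is open whenever each $h\in H$ occurs in $(h_n)$ with frequency $\tau(\{h\})$, which is the case almost surely.
Take $\epsilon$ as in \eqref{eq:eps}, and set $s_n=\sum_{j\le n}\log(|1-h_j|+\epsilon)$.
Then $s_n/n$ has a negative limit, and hence $M_n=\sup_{l\ge n}(s_l-s_n)$ is $o(n)$.

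Let $(p,z_0)\in\mathcal{G}_d$, with limit $a$.
There is $r>0$ such that \eqref{eq:root} holds, with $k=1$, for every polynomial $\tilde p$ close to $p$ and its root $\tilde a$ close to $a$.
Consequently, an orbit for $\tilde p$ converges to $\tilde a$ as soon as
\[
|\tilde z_n-\tilde a|<re^{-M_n}
\]
for one $n$.
The orbit of $(p,z_0)$ converges exponentially by \eqref{eq:root}, so it satisfies this inequality for some $n$.
By continuity, so does the orbit of every nearby pair.
\end{proof}

\begin{rem}
The proof of Lemma \ref{lem:convex} uses only the form $z-h\,u(z)$ of the maps.
It therefore applies to $u=(DF)^{-1}F$ for a holomorphic map $F\colon\CC^n\to\CC^n$: for a balanced law, every non-empty compact invariant set on which $DF$ is invertible contains a zero of $F$.
We do not know an analogue of Proposition \ref{prop:key} for $n\ge2$.
\end{rem}

\section{Traps for unbalanced step laws}\label{sec:trap}

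For a single step size, extraneous attracting cycles are classical, see for instance \cite{Hu86}.
For several step sizes, we need a trap which is common to all the maps.
We build it around the points of a lattice.
We write $\overline D(\lambda,r)$ for the closed disk with center $\lambda$ and radius $r$.

\begin{theorem}[Main Result \ref{mr:trap}]\label{th:trap}
Suppose that $\tau$ is not balanced.
Then there are a non-empty finite union $Q$ of closed disks and $d_0\in\nn$ with the following property.
For every $d\ge d_0$, there is a non-empty open set of polynomials $p$ of degree $d$ such that $Q$ contains no root of $p$ and $N_h(Q)\subset Q$ for every $h\in H$.
\end{theorem}

\begin{proof}
The finite set $H$ lies in an open half-plane bounded by a line through $0$.
Hence there is $\sigma\in\CC$ such that $\theta=\max_{h\in H}|1-h\sigma|<1$.
Set $\delta=(1-\theta)/8$, $M=\max_{h\in H}|h|$ and
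\[
E=\{v\in\CC;\ \dist(hv,\ZZ[i])<\delta\text{ for every }h\in H\}.
\]
The map $v\mapsto(hv)_{h\in H}$ is a homomorphism from $\CC$ to the compact torus $(\CC/\ZZ[i])^H$.
Its image is totally bounded, so finitely many translates of $E$ cover $\CC$.
Therefore there is $R_1$ such that every point of $\CC$ is within distance $R_1$ of a point $v\in E$ with $|v|>|\sigma|$.

Choose $R$ with $\theta R+MR_1\le R-1$, and let $\Lambda=\ZZ[i]\cap\overline D(0,R)$.
For each $\lambda\in\Lambda$, choose $v_\lambda\in E$ with $|v_\lambda|>|\sigma|$ and $|v_\lambda-\sigma\lambda|\le R_1$.
For every $h\in H$, we have
\[
|\lambda-hv_\lambda|\le\theta R+MR_1\le R-1 .
\]
Since $v_\lambda\in E$, the point $\lambda-hv_\lambda$ is within distance $\delta$ of some $\lambda'\in\Lambda$.

Define $u_0(z)=v_\lambda+\sigma(z-\lambda)$ for $|z-\lambda|<1/2$, $\lambda\in\Lambda$.
This function has no zeros.
Let $Q=\bigcup_{\lambda\in\Lambda}\overline D(\lambda,1/4)$.
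For $z\in\overline D(\lambda,1/4)$, we have
\[
|z-hu_0(z)-\lambda'|\le|\lambda-hv_\lambda-\lambda'|+|1-h\sigma|\,|z-\lambda|<\delta+\frac\theta4=\frac{1+\theta}8<\frac14 .
\]
Thus each map $z\mapsto z-hu_0(z)$ sends $Q$ into its interior.

Let $P$ be the exponential of a primitive of $1/u_0$ on each of the disks $|z-\lambda|<1/2$.
Then $P$ and $P'$ have no zeros, and $P/P'=u_0$.
The disks $\overline D(\lambda,1/3)$ are disjoint, so their union has connected complement.
By Runge's theorem, $P$ is a uniform limit of polynomials on this union, and their derivatives converge to $P'$ uniformly on $Q$.
Hence there is a polynomial $p$ such that $pp'$ has no zeros on $Q$ and every $N_h$ sends $Q$ into its interior.
These conditions persist under small changes of the coefficients, including the addition of small terms of higher degree.
So we can take $d_0=\deg p$.
\end{proof}

\begin{theorem}[Main Result \ref{mr:iff}]\label{th:iff}
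A twisted step law solves every non-constant polynomial if and only if it is balanced and contracting.
\end{theorem}

\begin{proof}
The two conditions are sufficient by Theorem \ref{th:conv} and, in degree one, by Lemma \ref{lem:linear}.
If $\tau$ is not contracting, then it does not solve $z^k$ for some $k$, by Lemma \ref{lem:linear}.
If $\tau$ is not balanced, then Theorem \ref{th:trap} gives a polynomial and uncountably many initial points whose orbits never approach a root.
\end{proof}

\end{document}
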